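\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[lined,algoruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rev}{\mathrm{R}}
\newcommand{\tp}{\mathit{top}}
\newcommand{\pred}{\mathit{pred}}

\title{Directed Edge Connectivity in Linear Time\\ per Unit of Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that decides in $O(km)$ time whether a directed graph (digraph) with $n$ vertices and $m\ge n$ edges is $k$-edge-connected, and returns a minimum cut if it is not. The running time is therefore linear for every fixed $k$. Linear time was previously known only for $k\le 3$; for larger constants the best bound was $O(km\log(n^2/m))$, due to Gabow (1991). Our main technical result is a procedure that raises Gabow's certificate of connectivity, the complete intersection, by one unit in a single linear-time search.

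The search can be interrupted and resumed, and this has two applications. First, a minimum cut of size less than $k$ can be maintained under $m$ edge insertions in $O(km)$ total time, which improves the recent $O(km\log n)$ bound of Saranurak, Xie and Zhou. Second, an inclusion-minimal $k$-edge-connected spanning subgraph of a digraph can be found in $O(m+n\log n)$ time for every fixed $k$.
\end{abstract}

\section{Introduction}

Edge connectivity is one of the oldest measures of the reliability of a network, and its computation has been a central topic in graph algorithms since the 1970s. A digraph is \emph{$k$-edge-connected} if it remains strongly connected whenever fewer than $k$ edges are deleted. The largest such $k$ is its \emph{edge connectivity} $\lambda$. We write $n$ and $m$ for the numbers of vertices and edges, and in this introduction we assume that $m\ge n$.

A basic question is whether $k$-edge-connectivity of digraphs can be tested in linear time for every fixed $k$. For $k=1$, two graph searches suffice. For $k=2$, linear time follows from the work of Tarjan~\cite{Tarjan76} and of Gabow and Tarjan~\cite{GT85}; see also Italiano, Laura and Santaroni~\cite{ILS12}. The case $k=3$ is covered by the algorithm of Georgiadis, Italiano and Kosinas~\cite{GIK24} for $3$-edge-connected components, from 2024. For \emph{undirected} graphs, Korhonen~\cite{Korhonen25} achieved linear time for every fixed $k$, with a bound of $k^{O(k^2)}n+O(m)$. For digraphs, no linear-time test was known for any $k\ge 4$.

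The direct approach computes $k$ augmenting paths between a fixed root and each other vertex, in both directions, and takes $O(kmn)$ time. In 1991, Gabow~\cite{Gabow95} used matroid intersection to reduce this to $O(km\log(n^2/m))$. The logarithmic factor is $\Theta(\log n)$ whenever $m\le n^{2-\varepsilon}$. Very recently, Fleischmann, Li, Saranurak and Wang~\cite{FLSW26} obtained $m^{1+o(1)}$ time for directed minimum cut by a reduction to maximum flow. Their bound is the better one when the connectivity is large. For small $k$, Gabow's algorithm has remained the fastest; see, e.g.,~\cite{SXZ26}.

Our main result answers the question above. We test $k$-edge-connectivity deterministically in $O(km)$ time and linear space, for every $k$, and we find a minimum cut of a strongly connected digraph in $O(\lambda m)$ time. Like Gabow, we work in stages, each of which adds one spanning tree to a certificate called a complete intersection. Gabow divides a stage into logarithmically many rounds, and each round searches the graph again because the previous round has changed the trees. We carry out the whole stage with one search of the \emph{unchanged} trees, and then apply $n-1$ augmenting paths at once. The search contracts cycles along a growing path, as in algorithms for optimum branchings~\cite{Edmonds67,GGST86} and strong components~\cite{Gabow00}. The new ingredient is a rule that makes a scan of a tree path wait when it meets an edge taken by another unfinished scan. We show that this rule never causes a deadlock, that it costs constant amortized time, and that it makes all the augmenting paths compatible.

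As a first application, we consider digraphs that undergo edge insertions. Saranurak, Xie and Zhou~\cite{SXZ26} showed that Gabow's searches can be paused and resumed, and used this to maintain a minimum cut of size less than $k$ in $O(km\log n)$ total time. Applying their idea to our search gives $O(km)$ total time. This is constant amortized time per insertion for fixed $k$.

As a second application, we compute a \emph{minimal} $k$-edge-connected spanning subgraph, that is, one from which no further edge can be deleted. For digraphs and $k=1$, Gibbons, Karp, Ramachandran, Soroker and Tarjan~\cite{GKRST91} gave an $O(m+n\log n)$-time algorithm. For undirected graphs and $k=2$, Han, Kelsen, Ramachandran and Tarjan~\cite{HKRT95} achieved linear time. For digraphs and fixed $k\ge2$, testing the edges of a sparse certificate one at a time takes time quadratic in $n$, and we know of no earlier subquadratic bound. We obtain $O(km+k^4n\log(kn))$ time.

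The trees in a complete intersection need not be directed away from the root, so our result does not give a linear-time algorithm for packing $k$ arborescences. We leave this as an open problem, together with the question of whether a bound of the form $O(m)+k^{O(1)}n$ holds for testing $k$-edge-connectivity of digraphs.

\section{Notation and Terminology}

Let $G=(V,E)$ be a digraph with $n\ge2$ vertices. Parallel edges are allowed and loops are ignored. An edge $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$, and it \emph{enters} a set $X\subseteq V$ if $u\notin X$ and $v\in X$. We let $\rho(X)$ be the number of edges entering $X$. Then $\lambda(G)$ is the minimum of $\rho(X)$ over all nonempty proper subsets $X$ of $V$, and the edges entering a minimizing set form a \emph{minimum cut}.

We fix an arbitrary \emph{root} $r$, and let $\lambda_r(G)$ be the minimum of $\rho(X)$ over all nonempty $X\subseteq V\setminus\{r\}$. If $G^{\rev}$ is obtained from $G$ by reversing every edge, then
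\begin{equation}\label{eq:global}
\lambda(G)=\min\{\lambda_r(G),\lambda_r(G^{\rev})\}.
\end{equation}

The terms \emph{spanning tree}, \emph{tree path}, \emph{connected} and \emph{joins} always ignore edge directions. Spanning trees are rooted at $r$, and every vertex is an ancestor of itself. For a spanning tree $T_i$ and a vertex $v\ne r$, we write $p_i(v)$ for the parent of $v$, and $e_i(v)$ for the tree edge that joins $v$ and $p_i(v)$. For an edge $f\notin T_i$, we let $P_i(f)$ be the set of edges on the path in $T_i$ between the ends of $f$. The forest that $T_i$ induces on a vertex set $X$ is $T_i[X]$.

We use the standard RAM with logarithmic word size. The only outside result needed in our proofs is the following.

\begin{theorem}[Gabow and Tarjan~\cite{GT85}]\label{thm:gt}
Let $T$ be a given rooted tree with $n$ vertices, in which no edge is initially marked. Consider two operations: mark an edge, and find the highest ancestor of a vertex $v$ that is joined to $v$ by a (possibly empty) path of marked edges. Any online sequence of $q$ operations can be executed deterministically in $O(n+q)$ time and $O(n)$ space.
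\end{theorem}

\section{An Algorithm for Extending Complete Intersections}\label{sec:main}

\subsection{Review of Complete Intersections}

We use the same certificate as Gabow~\cite{Gabow95}. It goes back to Edmonds' work on disjoint branchings~\cite{Edmonds73}.

\begin{definition}[Complete intersection]
A \emph{complete $j$-intersection} of $G$ is a sequence of edge-disjoint spanning trees $T_1,\dots,T_j$ such that every vertex $v\ne r$ is the head of exactly $j$ edges of $B=T_1\cup\dots\cup T_j$. The edges of $E\setminus B$ are called \emph{spare}.
\end{definition}

The empty sequence is a complete $0$-intersection. The next two lemmas are standard (see~\cite{Gabow95,SXZ26}), and we include their short proofs.

\begin{lemma}\label{lem:count}
If $G$ has a complete $j$-intersection, then $\lambda_r(G)\ge j$. Moreover, let $X\subseteq V\setminus\{r\}$ be nonempty. If every $T_i[X]$ is connected and no spare edge enters $X$, then $\rho(X)=j$.
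\end{lemma}

\begin{proof}
Let $c_i\ge1$ be the number of components of $T_i[X]$. Exactly $j|X|$ edges of $B$ have their head in $X$, and $\sum_i(|X|-c_i)$ of them have both ends in $X$. So exactly $\sum_i c_i$ edges of $B$ enter $X$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $f_1,\dots,f_q$ be edges outside $T_i$, and let $g_1,\dots,g_q$ be edges of $T_i$. Suppose that $g_s\in P_i(f_s)$ for all $s$, and that $g_s\in P_i(f_{s'})$ implies $s\le s'$. Then replacing $g_1,\dots,g_q$ by $f_1,\dots,f_q$ in $T_i$ gives a spanning tree.
\end{lemma}

\begin{proof}
Replacing $g_q$ by $f_q$ gives a spanning tree. For $s<q$, the path $P_i(f_s)$ avoids $g_q$, so it is still the tree path between the ends of $f_s$. Now use induction on $q$.
\end{proof}

In \emph{stage $j$} we are given a complete $j$-intersection. We must find either a complete $(j+1)$-intersection or a nonempty set $Z\subseteq V\setminus\{r\}$ with $\rho(Z)=j$. We show how to do this in $O(m+n)$ time.

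\subsection{Towards a Single Search per Stage}\label{sec:search}

Every vertex $v\neq r$ needs one more incoming edge. We supply it by an augmenting path, which we call a \emph{chain}. The chain begins with a spare edge with head $v$. This edge displaces an edge from one of the old trees, which displaces an edge from another tree, and so on. The last edge of the chain goes into the new tree $T_{j+1}$.

The difficulty is that exchanges that are valid separately may be invalid together. Suppose, for example, that a tree is a star with three leaves, and that three other edges form a triangle on the leaves. Each triangle edge can replace a different tree edge, but the three replacements together create a cycle. Gabow~\cite{Gabow95} avoids such conflicts within a round by searching in disjoint vertex sets and treating deeper tree edges first. We also scan tree paths from the bottom up. Our vertex sets, however, are nested, and one set may contain many partly scanned paths. The waiting rule described below keeps these scans from interfering.

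The trees $T_1,\dots,T_j$ stay fixed throughout the search. Each is numbered in preorder, and we write $u<_i v$ if $u$ precedes $v$ in the preorder of $T_i$.

\paragraph{Blocks and links.}
A vertex is \emph{new}, \emph{active} or \emph{done}. Initially $r$ is done and all other vertices are new. The active vertices are partitioned into \emph{blocks} $Z_1,\dots,Z_h$, which are kept on a stack with $Z_h$ on top. The search looks for an edge that joins $Z_h$ to a vertex $u\notin Z_h$, and makes it the \emph{link} $\ell(Z_h)$ of this block. Procedure \textsc{Follow} then distinguishes three cases.
\begin{itemize}
\item If $u$ is new, then $\{u\}$ becomes the top block.
\item If $u$ is done, then all blocks on the stack are \emph{retired}, and their vertices become done.
\item If $u\in Z_a$ for some $a<h$, then the links of $Z_a,\dots,Z_h$ form a cycle through these blocks. The blocks are merged into a new block, which has no link yet, and their links are called \emph{inner} from then on.
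\end{itemize}
The \emph{block of a vertex} is the block, on the stack or retired, that currently contains it. It can only grow.

\paragraph{Scans.}
For every inner link $f$ and every $i\le j$ with $f\notin T_i$, we create a \emph{scan} $\sigma=(f,i)$, whose task is to go over $P_i(f)$. Let $x$ and $y$ be the ends of $f$, named so that $y<_i x$. In its \emph{first leg} the scan climbs from $x$, and its \emph{target} is $y$. In its \emph{second leg} it climbs from $y$, and its target is $x$. A leg ends at an ancestor of its target. After the second leg the scan is \emph{finished}.

A tree edge is \emph{free} until some scan \emph{claims} it. It is then \emph{held} by that scan, and it becomes \emph{closed} when that scan finishes. The waiting rule is this: \emph{a scan claims free edges and skips closed edges, but it never passes an edge held by another scan.}

Let $\tp_i(v)$ be the highest ancestor of $v$ in $T_i$ that is joined to $v$ by a path of closed edges. For each $i$ and each vertex $t$, we keep a list $Q_i(t)$ of the scans of $T_i$ that \emph{wait at} $t$. To \emph{place} a scan $(f,i)$ \emph{at} $v$ means to insert it into $Q_i(\tp_i(v))$. A scan that claims an edge joining its block to an outside vertex is \emph{suspended} until that edge becomes inner. Between iterations, every unfinished scan is either suspended or waits in exactly one list. A pair $(i,t)$ with $t\ne r$ is \emph{ready} if $Q_i(t)$ is nonempty and $e_i(t)$ is free.

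\paragraph{Origins.}
When a spare edge $e$ becomes a link, its \emph{origin} $o(e)$ is set to its head. When a scan $(f,i)$ claims a tree edge $e$, we set $\pred(e)=f$ and $o(e)=o(f)$. These values are never changed, and they will define the chains.

The complete search is given by procedures \textsc{Search}, \textsc{Advance} and \textsc{Follow}.

\begin{procedure}[t]
\DontPrintSemicolon
\KwIn{A digraph $G$ with root $r$ and a complete $j$-intersection $T_1,\dots,T_j$.}
\KwOut{A block $Z$, or \textsc{Success}.}
\While{some vertex is not done}{
  \lIf{the stack is empty}{make a new vertex $v$ active and push $\{v\}$}
  Let $Z$ be the top block.\;
  \uIf{some pair $(i,t)$ with $t\in Z$ is ready}{
    \textsc{Advance}$(i,t)$\;
  }
  \uElseIf{some spare edge $e=(u,v)$ with $v\in Z$ is unexamined}{
    Mark $e$ as examined.\;
    \lIf{$u\notin Z$}{set $o(e)\gets v$ and call \textsc{Follow}$(e,u)$}
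  }
  \lElse{\Return $Z$}
}
\Return \textsc{Success}\;
\caption{Search($G,T_1,\dots,T_j$)}
\end{procedure}

\begin{procedure}[t]
\DontPrintSemicolon
Remove any scan $\sigma=(f,i)$ from $Q_i(t)$.\;
\uIf{$t$ is not an ancestor in $T_i$ of the target of $\sigma$}{
  Let $\sigma$ claim $e=e_i(t)$, and set $\pred(e)\gets f$ and $o(e)\gets o(f)$.\;
  \lIf{$p_i(t)$ is in the top block}{place $\sigma$ at $p_i(t)$}
  \lElse{suspend $\sigma$ and call \textsc{Follow}$(e,p_i(t))$}
}
\uElseIf{$\sigma$ is in its first leg}{
  Start its second leg, and place $\sigma$ at the $<_i$-smaller end of $f$.\;
}
\Else{
  Mark $\sigma$ as finished.\;
  \ForEach{edge $e_i(v)$ claimed by $\sigma$}{
    Close $e_i(v)$, and then move all of $Q_i(v)$ to $Q_i(\tp_i(v))$.\;
  }
}
\caption{Advance($i,t$)}
\end{procedure}

\begin{procedure}[t]
\DontPrintSemicolon
Let $Z_1,\dots,Z_h$ be the stack, and set $\ell(Z_h)\gets e$.\;
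\uIf{$u$ is new}{Make $u$ active and push $\{u\}$.\;}
\uElseIf{$u$ is done}{Retire $Z_1,\dots,Z_h$, make their vertices done, and empty the stack.\;}
\Else{
  Let $Z_a$ be the block of $u$. Replace $Z_a,\dots,Z_h$ on the stack by their union.\;
  \ForEach{$f\in\{\ell(Z_a),\dots,\ell(Z_h)\}$}{
    Mark $f$ as inner.\;
    \lIf{$f$ is a tree edge $e_i(t)$}{resume the scan that claimed $f$, and place it at $p_i(t)$}
    \lForEach{$i\le j$ with $f\notin T_i$}{create the scan $(f,i)$, and place it at the $<_i$-larger end of $f$}
  }
}
\caption{Follow($e,u$)}
\end{procedure}

\begin{lemma}\label{lem:invariants}
The following statements hold between iterations of \textsc{Search}.
\begin{itemize}
\item[(a)] For $a<h$, the link $\ell(Z_a)$ joins $Z_a$ and $Z_{a+1}$. The top block has no link. For every block $Z$ that has received a link, $o(\ell(Z))\in Z$. Both ends of an inner link have the same block, and every block is connected by the inner links inside it.
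\item[(b)] Let $\sigma=(f,i)$ be a scan. The following vertices have the same block, which we call the block of $\sigma$: the ends of $f$, the origin $o(f)$, the vertex at which $\sigma$ waits (if any), and every $t$ such that $\sigma$ has claimed $e_i(t)$.
\item[(c)] If $\sigma$ is suspended, then the last edge it claimed is the link of its block. Apart from this edge, every edge claimed by a scan has both ends in the block of that scan.
\item[(d)] Both ends of a closed edge have the same block. If $Q_i(t)$ is nonempty, then $e_i(t)$ is not closed.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the operations performed. By (d), an active vertex $v$ has the same block as $\tp_i(v)$. Hence placing a scan at $v$ makes it wait in the block of $v$, at a vertex whose parent edge is not closed.

Consider a call of \textsc{Advance}$(i,t)$. Since $t$ lies in the top block $Z$, statement (b) shows that $Z$ is the block of $\sigma$. If $\sigma$ claims $e_i(t)$, then this edge gets its origin in $Z$. Either its upper end is in $Z$ and $\sigma$ is placed there, or it becomes $\ell(Z)$ and $\sigma$ is suspended. If $\sigma$ starts its second leg, then it is placed at an end of $f$, which lies in $Z$. If $\sigma$ finishes, then it is not suspended, so by (c) all the edges that it closes lie inside $Z$. Each list that is moved therefore stays in $Z$, and it goes to a vertex whose parent edge is not closed.

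Next consider a call of \textsc{Follow}$(e,u)$. Whether $e$ is spare or a tree edge, it joins the top block to $u$ and has its origin in the top block. The first two cases clearly preserve the statements. In the third case, the links of $Z_a,\dots,Z_h$ join these blocks in a cycle. So the union is connected by inner links, and it contains the ends and origins of the new inner links. By (c), the suspended scans of these blocks are exactly the scans that are resumed. Every resumed or created scan is placed at a vertex of the union.
\end{proof}

The next lemma says that a scan treats the edges of its path in decreasing preorder.

\begin{lemma}\label{lem:order}
Let $\sigma=(f,i)$ be a scan.
\begin{itemize}
\item[(a)] When $\sigma$ claims $e_i(t)$, we have $e_i(t)\in P_i(f)$, and every edge $e_i(v)\in P_i(f)$ with $t<_i v$ is closed or held by $\sigma$.
\item[(b)] Just before $\sigma$ finishes, every edge of $P_i(f)$ is closed or held by $\sigma$.
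\item[(c)] If $\sigma$ holds $e_i(t)$ and waits at $t'$, then $t'<_i t$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y<_i x$ be the ends of $f$. Let $X$ be the set of ancestors of $x$ that are not ancestors of $y$, and define $Y$ symmetrically. Then $P_i(f)=\{e_i(v):v\in X\cup Y\}$. The descendants of a vertex $v\in X$ form an interval of the preorder that starts at $v$, contains $x$, and does not contain $y$. Thus $y<_i v$, and so every ancestor of $y$ precedes every vertex of $X$.

Within a leg, the scan moves only upwards, and only over edges that are closed or that it has just claimed. So when it waits at $t$, the vertex $t$ is an ancestor of the starting vertex of the leg, and every edge between the two is closed or held by $\sigma$.

If $\sigma$ claims $e_i(t)$ in its first leg, then $t\in X$. The vertices of $X\cup Y$ that follow $t$ in preorder are those of $X$ below $t$, so (a) holds. The first leg ends at a common ancestor of $x$ and $y$. From then on, every $e_i(v)$ with $v\in X$ is closed or held by $\sigma$. If $\sigma$ claims $e_i(t)$ in its second leg, then $t\in Y$. The vertices of $X\cup Y$ that follow $t$ are those of $X$ and those of $Y$ below $t$, so (a) holds again. The second leg also ends at a common ancestor, which proves (b).

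After claiming $e_i(t)$, the scan waits only at proper ancestors of $t$ for the rest of that leg. If this was the first leg, then $t\in X$, and in the second leg the scan waits only at ancestors of $y$. This proves (c).
\end{proof}

We can now show that the waiting rule causes no deadlock: the search stops early only when it has found a cut.

\begin{lemma}\label{lem:cut}
If \textsc{Search} returns a block $Z$, then $r\notin Z$ and $\rho(Z)=j$. All edges entering $Z$ belong to $B$.
\end{lemma}

\begin{proof}
The root is never active, so $r\notin Z$. Fix $i\le j$. We claim that $Q_i(t)$ is empty for all $t\in Z$. Suppose not, and let $t$ be the $<_i$-smallest vertex of $Z$ with $Q_i(t)\neq\emptyset$. The edge $e_i(t)$ is not closed, by Lemma~\ref{lem:invariants}(d). It is not free, since $(i,t)$ is not ready. So it is held by an unfinished scan $\sigma$. By Lemma~\ref{lem:invariants}(b), the block of $\sigma$ is $Z$. Since $Z$ has no link, $\sigma$ is not suspended, and so it waits at some $t'\in Z$. Lemma~\ref{lem:order}(c) gives $t'<_i t$, a contradiction.

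It follows that every scan $(f,i)$ whose block is $Z$ is finished. By Lemma~\ref{lem:order}(b), all edges of $P_i(f)$ are now closed, so this path lies inside $Z$ by Lemma~\ref{lem:invariants}(d). Thus the ends of every inner link $f$ in $Z$ are connected in $T_i[Z]$; this is trivial if $f\in T_i$. Since the inner links connect $Z$, the forest $T_i[Z]$ is connected.

Now let $(u,v)$ be a spare edge with $v\in Z$. It has been examined. At that time either $u$ was in the block of $v$, or the edge became the link of that block. In the latter case the block has since been merged, because $Z$ has no link, and so the edge is inner. In both cases $u\in Z$. Hence no spare edge enters $Z$, and Lemma~\ref{lem:count} gives $\rho(Z)=j$.
\end{proof}

\subsection{Applying All Augmentations at Once}\label{sec:augment}

Suppose that \textsc{Search} returns \textsc{Success}. The blocks that were ever on the stack form a forest, in which the children of a block are the blocks that were merged to create it. The leaves are the singletons $\{v\}$ with $v\neq r$, and the roots are the retired blocks. Every block has received exactly one link. These links are distinct, because a spare edge is examined at most once and a tree edge is claimed at most once.

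We choose the new tree by the expansion rule of Edmonds' branching algorithm~\cite{Edmonds67}, with origins in the role of heads. Process the blocks from the roots down, and \emph{select} $\ell(Z)$ if and only if no selected link of a block properly containing $Z$ has its origin in $Z$.

\begin{lemma}\label{lem:select}
\begin{itemize}
\item[(a)] For every block $Z$, there is exactly one block $W\supseteq Z$ such that $\ell(W)$ is selected and $o(\ell(W))\in Z$.
\item[(b)] Every vertex $v\neq r$ is the origin of exactly one selected link.
\item[(c)] The selected links form a spanning tree.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (a) from the roots down. Among the blocks properly containing $Z$, at most one has a selected link with origin in $Z$. This is vacuous for a root, and otherwise it follows from (a) for the parent of $Z$. The link $\ell(Z)$ has its origin in $Z$, and it is selected precisely when there is no such block. This proves (a). A link with origin $v$ is the link of a block containing $v$, so (b) is the case $Z=\{v\}$ of (a).

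Let $W$ be a block that is not a leaf. By (a), exactly one child of $W$ has an unselected link. The links of the children join them in a cycle, so the selected ones still connect them. By induction, every block is connected by selected links. The links of all retired blocks are selected. When a stack is retired, they connect its blocks to a vertex that was already done. So all vertices are connected to $r$ by selected links. By (b) there are $n-1$ selected links, which proves (c).
\end{proof}

Let $v\ne r$, and let $e$ be the selected link with origin $v$. Follow the pointers $\pred$ from $e$. Each step leads to an edge that received its origin earlier, and this origin is again $v$. We therefore obtain a sequence of distinct edges
\[
f_0,f_1,\dots,f_q=e,\qquad f_{s-1}=\pred(f_s)\quad(1\le s\le q),
\]
in which $f_0$ is a spare edge with head $v$, and $f_1,\dots,f_q\in B$. We allow $q=0$. This is the \emph{chain of $v$}. Chains of different vertices are disjoint, since each edge has at most one origin.

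We apply all chains simultaneously. For $1\le s\le q$, the edge $f_{s-1}$ takes the place of $f_s$ in the old tree that contains $f_s$. The edge $f_q$ goes into a new tree $T'_{j+1}$. Let $T'_1,\dots,T'_j$ be the modified old trees.

\begin{lemma}\label{lem:augment}
The sequence $T'_1,\dots,T'_{j+1}$ is a complete $(j+1)$-intersection. Its edge set consists of $B$ and the first edge of each chain.
\end{lemma}

\begin{proof}
Every edge on a chain is assigned to exactly one of the new sets, and every other edge of $B$ stays where it was. So the sets are disjoint, their union is as stated, and every $v\ne r$ is the head of exactly $j+1$ of their edges. The set $T'_{j+1}$ is a spanning tree by Lemma~\ref{lem:select}(c). It remains to show that $T'_i$ is a spanning tree for $i\le j$.

Each edge $e$ that leaves $T_i$ is replaced by $\pred(e)$, and it was claimed by the scan $\sigma(e)=(\pred(e),i)$. These scans are distinct, because the chains are disjoint and do not repeat edges. By Lemma~\ref{lem:order}(a), $e\in P_i(\pred(e))$. Order the leaving edges as follows. First come the edges $e$ for which $\sigma(e)$ finished, in the order in which these scans finished. Then come the remaining edges $e_i(t)$, in increasing preorder of $t$.

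Let $e=e_i(t)$ and $e'=e_i(t')$ be distinct leaving edges with $e\in P_i(\pred(e'))$. We claim that $e$ comes before $e'$. Note that $e$ is never held by $\sigma(e')$. There are three cases.
\begin{itemize}
\item Suppose that $\sigma(e')$ finished. By Lemma~\ref{lem:order}(b), $e$ was already closed at that time, so $\sigma(e)$ finished earlier.
\item Suppose that $\sigma(e)$ finished and $\sigma(e')$ did not. Then $e$ comes first by definition.
\item Suppose that neither scan finished. Then $e$ was never closed. Lemma~\ref{lem:order}(a), applied to the moment when $\sigma(e')$ claimed $e'$, rules out $t'<_i t$. Hence $t<_i t'$.
\end{itemize}
This proves the claim, and Lemma~\ref{lem:exchange} shows that $T'_i$ is a spanning tree.
\end{proof}

\subsection{A Linear-Time Implementation}\label{sec:time}

\begin{lemma}\label{lem:time}
Stage $j$ can be executed in $O(m+n)$ time and space.
\end{lemma}

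\begin{proof}
The given trees are edge-disjoint, so $j(n-1)\le m$. It therefore suffices to prove a bound of $O(m+n+jn)$. Within this time we root the trees and compute preorder numbers and subtree sizes. Ancestor tests then take constant time.

There are fewer than $2n$ blocks, because every merge combines at least two. So there are fewer than $2n$ links and at most $2jn$ scans. A call of \textsc{Advance} either claims a free edge or ends a leg, so there are at most $5jn$ calls. Every other iteration of \textsc{Search}, except possibly the last, examines a spare edge, and no spare edge is examined twice. A scan is placed only when it is created, when it starts its second leg, or after it has claimed an edge. Thus there are $O(jn)$ placements. Also, at most $jn$ edges are closed.

We maintain $\tp_i$ with one instance of Theorem~\ref{thm:gt} per tree, by marking the closed edges. This takes $O(jn)$ time in total. Each scan keeps a list of the edges it has claimed. The lists $Q_i(t)$ are linked lists, and a whole list is moved by one concatenation, without visiting its scans.

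Number the vertices in the order in which they become active. The blocks on the stack are consecutive intervals of this numbering, and the top block contains the latest vertex. We store the first number of each block. Membership in the top block is then tested in constant time, and \textsc{Follow} finds $Z_a$ by popping the blocks that it is about to merge. Each vertex becomes active once and done once, and one pass over $V$ supplies the new vertices needed when the stack is empty.

Each block, and each new vertex, has a list of the unexamined spare edges with head in it. Each block also has an \emph{agenda}, which is a list of pairs, possibly with repetitions. When blocks are merged, their lists are concatenated. Whenever a placement or a move adds to $Q_i(t)$, the vertex $t$ is in the top block, and we append $(i,t)$ to the agenda of that block. This creates $O(jn)$ entries in total.

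To find a ready pair, we discard entries from the front of the agenda of the top block until the first entry is ready or the agenda is empty. A ready entry stays in the agenda. Since an edge never becomes free again, a pair $(i,t)$ can become ready only through an addition to $Q_i(t)$. So the agenda of a block on the stack contains all its ready pairs. The total time spent on agendas is $O(m+n+jn)$.

Finally, the links are selected in $O(n)$ time, by passing from each block to its children the origin given by Lemma~\ref{lem:select}(a). The chains are disjoint, so they are traced and applied in $O(n+jn)$ time.
\end{proof}

For $j=0,1,\dots,k-1$, we run stage $j$ first on $G$ and then on $G^{\rev}$, and we stop if a search returns a block. If this happens in stage $j$, then both digraphs have a complete $j$-intersection. So $\lambda(G)\ge j$ by Lemma~\ref{lem:count} and~\eqref{eq:global}, and Lemma~\ref{lem:cut} provides a cut of size $j$. Otherwise, Lemma~\ref{lem:augment} gives complete $k$-intersections of both digraphs, and $\lambda(G)\ge k$. Together with Lemma~\ref{lem:time}, this proves our main theorem.

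\begin{theorem}\label{thm:main}
Let $G$ be a digraph with $n$ vertices and $m$ edges, let $k\in\{1,2,\dots\}\cup\{\infty\}$, and let $\kappa=\min\{k,\lambda(G)\}$. In deterministic $O((\kappa+1)(m+n))$ time and $O(m+n)$ space, we can compute $\kappa$, complete $\kappa$-intersections of $G$ and $G^{\rev}$, and, if $\kappa<k$, a minimum cut of $G$.
\end{theorem}

Running the stages on $G$ alone gives the same result for the rooted connectivity $\lambda_r(G)$. In both cases the output certifies the answer, and it can be checked in $O(m+n)$ time.

\section{Applications of Resuming the Search}

Our applications rest on one observation. When \textsc{Search} is about to return a block, we may \emph{pause} it, add some unexamined spare edges to the digraph, and continue the loop. The trees and the state of the scans are unaffected. The only proof in Sections~\ref{sec:search} and~\ref{sec:augment} that refers to the set of all spare edges is that of Lemma~\ref{lem:cut}, and it applies at every pause to the edges present at that time. The operation counts in Lemma~\ref{lem:time} also remain valid, with one extra iteration per pause and with $m$ counting the added edges as well.

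\subsection{Maintaining a minimum cut incrementally}

Let $G$ undergo edge insertions, and let $m$ be its final number of edges. We follow the strategy of Saranurak, Xie and Zhou~\cite{SXZ26}: run the static algorithm, pause it whenever it finds a cut, and resume it after the next insertion. We keep one copy of $G$ and one of $G^{\rev}$, and each search starts with all edges present at that time. At a pause in stage $j$, both digraphs have a complete $j$-intersection, so the top block defines a minimum cut, of size $j$.

When an edge is inserted, we add it to both copies. Let $(u,v)$ be its version in the digraph of the paused search. If $v$ is done, this search has no use for the edge. If $v$ is new, we append the edge to the list of $v$. If $v$ is active, we append it to the list of the block of $v$. To find this block, recall that blocks are intervals of activation numbers and that only adjacent intervals are merged. One more instance of Theorem~\ref{thm:gt}, on the path $1,\dots,n$, therefore returns the first number of the block. We then resume the search.

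We can also list the edges of the cut after every insertion. Each block keeps a list of edges of $B$ with head in the block. For a singleton the list initially contains all $j$ such edges, and lists are concatenated when blocks are merged. At a pause we traverse the list of the top block $Z$, and permanently discard the edges whose tail is in $Z$. This is safe because blocks only grow. By Lemma~\ref{lem:cut}, exactly the $j$ edges entering $Z$ remain. The discarded edges cost $O(m)$ time per search. The remaining edges cost $O(k)$ time per pause, and there are at most $m+1$ pauses overall.

There are at most $2k$ searches, and each takes $O(m+n)$ time. We have proved the following.

\begin{theorem}\label{thm:incremental}
Let $G$ be a digraph with $n$ vertices that undergoes edge insertions and ends with $m$ edges, and let $k\ge 1$. We can maintain an explicit minimum cut of $G$, or report that $G$ is $k$-edge-connected, in deterministic $O(k(m+n))$ total time and $O(m+n)$ space. The side of the cut that contains a query vertex is found in constant time.
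\end{theorem}

\subsection{Computing a minimal $k$-edge-connected spanning subgraph}

Call an edge \emph{essential} if it enters a nonempty proper vertex set $Z$ with $\rho(Z)=k$. An essential edge of a $k$-edge-connected digraph belongs to every $k$-edge-connected spanning subgraph. The notion is unchanged when all edges are reversed.

As in Gibbons et al.~\cite{GKRST91}, we repeatedly compute a certificate that uses few undecided edges. We first show that a stage can avoid most edges of a prescribed set. The argument is a unit-cost form of Frank's primal--dual method~\cite{Frank79}, carried out inside our search.

\begin{lemma}\label{lem:frugal}
Suppose that $\lambda_r(G)\ge k>j$, and that we are given a complete $j$-intersection with edge set $B$ and a set $C$ of spare edges. In $O(m+n)$ time we can compute a complete $(j+1)$-intersection with edge set $B'\supseteq B$, and a set $Y\subseteq C\cap B'$ of essential edges, such that
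\[
|(C\cap B')\setminus Y|\le\frac{|C|}{k+1-j}.
\]
\end{lemma}

\begin{proof}
Hide the edges of $C$ and run \textsc{Search}. Whenever it pauses at a block $Z$, reveal all hidden edges with head in $Z$, and resume. The hidden edges are kept in one more list per block, so revealing them takes linear time overall.

Let $D(Z)$ be the set of edges revealed at this pause that enter $Z$. By Lemma~\ref{lem:cut}, exactly $j$ edges that were not hidden enter $Z$. Thus, with $\rho$ taken in all of $G$,
\[
|D(Z)|=\rho(Z)-j\ge k-j\ge1 .
\]
In particular, every pause reveals an edge, and the search eventually succeeds. Let $B'$ be the edge set given by Lemma~\ref{lem:augment}. The sets $D(Z)$ are disjoint. A revealed edge with both ends in $Z$ never becomes a link, so every edge of $C\cap B'$ lies in some $D(Z)$.

We claim that $|D(Z)\cap B'|\le1$. Let $g\in D(Z)\cap B'$, and let $v\in Z$ be its head. Then $g$ is the first edge of the chain of $v$. The last edge of this chain is a selected link $\ell(W)$ with origin $v$. It became a link no earlier than $g$ did, and hence after the pause at $Z$. At that time $W$ was the block of $v$, so $W\supseteq Z$. By Lemma~\ref{lem:select}(a), there is only one block $W\supseteq Z$ whose link is selected and has its origin in $Z$. So $W$ is determined by $Z$, and so are the chain and its first edge $g$. This proves the claim.

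If $|D(Z)|=k-j$, then $\rho(Z)=k$, and we put the edge of $D(Z)\cap B'$, if there is one, into $Y$. The other edges of $C\cap B'$ lie in distinct sets $D(Z)\subseteq C$, each of size at least $k+1-j$. The bound follows.
\end{proof}

We now raise the connectivity one unit at a time, as is common in network design (see, e.g.,~\cite{GGPSTW94}).

\begin{lemma}\label{lem:fraction}
Suppose that $\lambda_r(G)\ge k\ge1$, and let $U\subseteq E$. In $O(km)$ time we can find disjoint sets $X,Y\subseteq U$ such that $\lambda_r(G\setminus X)\ge k$, every edge of $Y$ is essential, and $|X|+|Y|\ge|U|/(k+1)$.
\end{lemma}

\begin{proof}
Let $B_0=\emptyset$. For $j=0,\dots,k-1$, apply Lemma~\ref{lem:frugal} to $B_j$ and $C=U\setminus B_j$, and let $B_{j+1}$ and $Y_j$ be the result. The sets $Y_j\subseteq B_{j+1}\setminus B_j$ are disjoint. Put $b_j=|U\setminus B_j|+\sum_{i<j}|Y_i|$. Then $b_0=|U|$ and
\[
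b_{j+1}\ \ge\ b_j-\frac{|U\setminus B_j|}{k+1-j}\ \ge\ \frac{k-j}{k+1-j}\,b_j .
\]
The product of these factors telescopes, so $b_k\ge|U|/(k+1)$. Take $X=U\setminus B_k$ and $Y=\bigcup_jY_j$. The digraph $G\setminus X$ contains the complete $k$-intersection $B_k$, so $\lambda_r(G\setminus X)\ge k$ by Lemma~\ref{lem:count}.
\end{proof}

Let $G$ be $k$-edge-connected. We apply Theorem~\ref{thm:main}, and let $H$ consist of the edges of $G$ used by either of the two complete $k$-intersections. Then $H$ is $k$-edge-connected and has fewer than $2kn$ edges. We keep a set $U$ of undecided edges, which initially contains all edges of $H$. While $U$ is nonempty, we perform the following round.
\begin{enumerate}
\item Apply Lemma~\ref{lem:fraction} to $H$ and $U$, obtaining $X$ and $Y$.
\item Apply Lemma~\ref{lem:fraction} to $H^{\rev}$ and $X$, obtaining $X'$ and $Y'$. Here each edge is identified with its reversal.
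\item Delete $X'$ from $H$, and remove $X'\cup Y\cup Y'$ from $U$.
\end{enumerate}

Since $X'\subseteq X$, both $H\setminus X'$ and its reverse have rooted connectivity at least $k$. So $H$ remains $k$-edge-connected, by~\eqref{eq:global}. An edge that leaves $U$ but stays in $H$ was essential at the start of that round, so it cannot be deleted from any later version of $H$. Hence $H$ is minimal when $U$ becomes empty.

The number of edges that a round removes from $U$ is
\[
|Y|+|X'|+|Y'|\ \ge\ |Y|+\frac{|X|}{k+1}\ \ge\ \frac{|U|}{(k+1)^2}.
\]
So there are $O(k^2\log(kn))$ rounds, and each takes $O(k^2n)$ time. This gives our last result.

\begin{theorem}\label{thm:minimal}
Given a $k$-edge-connected digraph with $n$ vertices and $m$ edges, where $k\ge1$, a minimal $k$-edge-connected spanning subgraph can be computed deterministically in $O(km+k^4n\log(kn))$ time.
\end{theorem}

\begin{thebibliography}{99}

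\bibitem{Edmonds67}
J.~Edmonds.
Optimum branchings.
\emph{J. Res. Nat. Bur. Standards}, 71B:233--240, 1967.

\bibitem{Edmonds73}
J.~Edmonds.
Edge-disjoint branchings.
In \emph{Combinatorial Algorithms}, pages 91--96. Algorithmics Press, 1973.

\bibitem{FLSW26}
H.~Fleischmann, J.~Li, T.~Saranurak, and B.~Wang.
Directed global minimum cut in almost-linear time.
arXiv:2610.10898, 2026.

\bibitem{Frank79}
A.~Frank.
Kernel systems of directed graphs.
\emph{Acta Sci. Math. (Szeged)}, 41:63--76, 1979.

\bibitem{Gabow95}
H.~N. Gabow.
A matroid approach to finding edge connectivity and packing arborescences.
\emph{J. Comput. Syst. Sci.}, 50(2):259--273, 1995. Preliminary version in STOC 1991.

\bibitem{Gabow00}
H.~N. Gabow.
Path-based depth-first search for strong and biconnected components.
\emph{Inf. Process. Lett.}, 74:107--114, 2000.

\bibitem{GGST86}
H.~N. Gabow, Z.~Galil, T.~Spencer, and R.~E. Tarjan.
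Efficient algorithms for finding minimum spanning trees in undirected and directed graphs.
\emph{Combinatorica}, 6(2):109--122, 1986.

\bibitem{GT85}
H.~N. Gabow and R.~E. Tarjan.
A linear-time algorithm for a special case of disjoint set union.
\emph{J. Comput. Syst. Sci.}, 30(2):209--221, 1985.

\bibitem{GIK24}
L.~Georgiadis, G.~F. Italiano, and E.~Kosinas.
Computing the 3-edge-connected components of directed graphs in linear time.
In \emph{Proc. FOCS}, pages 62--85, 2024.

\bibitem{GKRST91}
P.~Gibbons, R.~M. Karp, V.~Ramachandran, D.~Soroker, and R.~E. Tarjan.
Transitive compaction in parallel via branchings.
\emph{J. Algorithms}, 12(1):110--125, 1991.

\bibitem{GGPSTW94}
M.~X. Goemans, A.~V. Goldberg, S.~Plotkin, D.~B. Shmoys, \'E.~Tardos, and D.~P. Williamson.
Improved approximation algorithms for network design problems.
In \emph{Proc. SODA}, pages 223--232, 1994.

\bibitem{HKRT95}
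X.~Han, P.~Kelsen, V.~Ramachandran, and R.~E. Tarjan.
Computing minimal spanning subgraphs in linear time.
\emph{SIAM J. Comput.}, 24(6):1332--1358, 1995.

\bibitem{ILS12}
G.~F. Italiano, L.~Laura, and F.~Santaroni.
Finding strong bridges and strong articulation points in linear time.
\emph{Theor. Comput. Sci.}, 447:74--84, 2012.

\bibitem{Korhonen25}
T.~Korhonen.
Linear-time algorithms for $k$-edge-connected components, $k$-lean tree decompositions, and more.
In \emph{Proc. STOC}, 2025. arXiv:2411.02658.

\bibitem{SXZ26}
T.~Saranurak, K.~Xie, and Z.~Zhou.
Incremental directed minimum cut by dynamizing Gabow's algorithm.
arXiv:2608.16382, 2026.

\bibitem{Tarjan76}
R.~E. Tarjan.
Edge-disjoint spanning trees and depth-first search.
\emph{Acta Informatica}, 6:171--185, 1976.

\end{thebibliography}

\end{document}
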